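\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Galois groups of quantum affine KZ equations]{On Galois groups of quantum affine Knizhnik-Zamolodchikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
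We determine the difference Galois group of the quantum affine Knizhnik-Zamolodchikov equations attached to principal series modules, for every root system and for the Koornwinder family, outside an explicit set of parameters. Up to scalars it is the special linear, special orthogonal or symplectic group whose degree is the order of the Weyl group. The proof shows that the group is generated by a diagonal group and the values of the elliptic connection matrices. Splitting the spin representation into principal series modules, we also obtain the full general linear group on the weight spaces of the Perk-Schultz models, the free fermion case excepted. As applications we prove algebraic independence results for basic Harish-Chandra series and treat the differential Galois group of the Heckman-Opdam system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Galois groups of hypergeometric equations}
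The algebraic relations between the solutions of a linear differential or difference equation are controlled by its Galois group. For the generalised hypergeometric equation in one variable this group was found by Beukers and Heckman \cite{BH}, see also Katz \cite{K}. For basic hypergeometric equations the corresponding work is due to Roques, first in order two \cite{R1} and then in higher order \cite{R2}.

\subsection{Equations attached to root systems}
Heckman and Opdam \cite{HO} attached to each root system a hypergeometric system of rank $\#W$, with $W$ the Weyl group. Its basic analogue is the spectral problem of the Macdonald-Koornwinder operators. In first order form this becomes Cherednik's \cite{C} quantum affine Knizhnik-Zamolodchikov (KZ) equations for a principal series module of the affine Hecke algebra. Other modules give the quantum KZ equations of integrable vertex models \cite{FR}.

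For root systems of rank one these are the equations of Gauss and Heine type. To our knowledge the Galois groups of the Heckman-Opdam and Macdonald-Koornwinder systems have not been determined for root systems of higher rank. This is the problem that we address.

\subsection{Connection problems}
Etingof \cite{E} proved that the Galois group of a regular $q$-difference equation in one variable is generated by quotients of values of its connection matrix. Sauloy \cite{Sa} extended this to regular singular equations. To apply such results one has to know the connection matrix.

For principal series modules the connection matrices were computed by Stokman \cite{S0,S1}. Galleas and Stokman \cite{GS} allowed both signs in the inducing character. They observed that the connection problem of a vertex model can be solved by splitting its spin representation into principal series modules, and in this way they found an elliptic dynamical $R$-matrix for $\mathfrak{gl}(2|1)$. We use the same splitting and the same matrices, as generators of a Galois group.

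\subsection{The goals of the paper}
Our first goal is Theorem \ref{thmA}, which gives the Galois group for principal series modules. For generic parameters it is, up to scalars,
\begin{center}
\begin{tabular}{ll}
$\textup{SL}_{\#W}$ & for $A_n$ ($n\geq2$), $D_n$ ($n$ odd), $E_6$,\\
$\textup{SO}_{\#W}$ & for $B_n$, $C_n$, $BC_n$, $D_n$ ($n$ even), $G_2$, $F_4$, $E_8$,\\
$\textup{Sp}_{\#W}$ & for $A_1$, $B_n$, $C_n$, $BC_n$ ($n$ odd), $E_7$.
\end{tabular}
\end{center}
The hypotheses are explicit, and they also allow self-dual spectral parameters in the types of the first line. Our second goal is Theorem \ref{thmB}, which treats the Perk-Schultz models \cite{PS} for all $\mathfrak{gl}(m_0|m_1)$.

The connection matrix of a simple reflection consists of many blocks of size two, and blocks with the same dynamical parameter are tied together. The main work is to untie them.

\subsection{Relation to braid group representations}
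Zariski closures of braid groups in representations of \emph{finite} Hecke algebras were determined by Freedman, Larsen and Wang \cite{FLW} and by Marin \cite{M1,M2}. In Marin's work the same three families of classical groups occur, and so do exterior powers as exceptions. Our argument does not rely on these results. Separating root vectors with the help of diagonal matrices is a familiar device, cf. \cite{K}.

\subsection{Future directions}
We do not treat spectral parameters that have a nontrivial stabiliser modulo periods, or at which a coroot takes a value of order two (or three, for $G_2$). In particular the Perk-Schultz model without twist is not covered. We also leave aside the twisted Macdonald operators of non simply laced reduced root systems. A classification including all of these cases remains open.

\vspace{1em}
\paragraph{{\bf Outline.}} Section \ref{sec2} contains the statements. Section \ref{sec3} describes the connection matrices, and Section \ref{sec4} shows that they generate the Galois group together with a diagonal group. Section \ref{sec5} identifies the resulting Lie algebra and completes the proofs. The appendix deals with the Heckman-Opdam system.

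\section{The Galois groups}\label{sec2}

Fix $0<p<1$ and put
\[
\omega:=\frac{2\pi\ii}{\log p},\qquad \LL:=\Z+\omega\Z,\qquad E:=\C/\LL,\qquad
\theta(u):=\prod_{m\geq0}(1-p^mu)(1-p^{m+1}/u).
\]

\subsection{Quantum affine KZ equations}\label{eqs}
Let $R$ be a reduced irreducible root system spanning a Euclidean space $\h$. We write $\alpha_i$ for the simple roots, $Q$ and $P$ for the root and weight lattices, $Q^\vee$ for the coroot lattice and $\Lambda$ for the coweight lattice. The translation by $\nu\in\Lambda$ is denoted by $\tau(\nu)$.

Let $\alpha\mapsto\kappa_\alpha\in\C$ be $W$-invariant and put $q_\alpha:=p^{-\kappa_\alpha}$. Let $H$ be the extended affine Hecke algebra of $W\ltimes\Lambda$. It has generators $T_j$, indexed by the simple affine roots $a_j$ and satisfying $(T_j-q_j)(T_j+q_j^{-1})=0$, and Bernstein elements $Y^\nu$. An $H$-module $(\pi,L)$ defines an action $(\nabla(w)f)(z)=C_w(z)f(w^{-1}z)$ of $W\ltimes\Lambda$ on meromorphic functions $f:\h_\C\to L$. Here
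\[
C_{s_j}(z)=\frac{\pi(T_j^{-1})-p^{a_j(z)}\pi(T_j)}{q_j^{-1}-q_jp^{a_j(z)}},
\]
and $C_w=\pi(w)$ if $w$ has length zero. The quantum affine KZ equations are
\begin{equation}\label{KZ}
\nabla(\tau(\nu))f=f,\qquad \nu\in\Lambda .
\end{equation}
Their coefficients lie in the field $K$ of rational functions in the variables $\xi_i:=p^{-(\alpha_i,z)}$. We call this the \emph{reduced case}.

In the \emph{Koornwinder case} $R$ is of type $B_n$, with short roots $\pm e_j$ and $\Lambda=\Z^n$. The two matrices $C_{s_0},C_{s_n}$ then depend on Askey-Wilson parameters $t_1,\ldots,t_4$, see \cite[\S2--3]{S1}. The dual parameters satisfy $\tilde t_1^{\,2}=t_1t_2t_3t_4/p$ and $\tilde t_r=t_1t_r/\tilde t_1$ for $r>1$.

The elliptic $c$-functions are
\[
c_\alpha(x)=\tilde c_\alpha(x):=p^{2\kappa_\alpha x}\,\frac{\theta(p^{2\kappa_\alpha+x})}{\theta(p^x)},
\]
except for the short roots of the Koornwinder case, where
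\[
c_\alpha(x):=\tilde t_1^{\,2x}\,\frac{\prod_r\theta(t_rp^x)}{\theta(p^{2x})},\qquad
\tilde c_\alpha(y):=t_1^{\,y}\,\frac{\prod_r\theta(\tilde t_rp^{y/2})}{\theta(p^{y})}.
\]

The \emph{Galois group} $G$ of \eqref{KZ} is the Tannakian group of the difference module $K\otimes L$ over $K$, cf. \cite{DM,vdPS}. It is an algebraic subgroup of $\textup{GL}(L)$, defined up to conjugacy. A concrete model is given in Section \ref{sec4}.

\subsection{Principal series modules}
For $\gamma\in\h_\C$ let $L(\gamma)$ be the module induced from the character $Y^\nu\mapsto p^{-(\nu,\gamma)}$. It has dimension $\#W$. Define $\bar\gamma\in\textup{Hom}(Q^\vee,E)$ by $\bar\gamma(\alpha^\vee)=(\alpha^\vee,\gamma)+\LL$. We assume the following for all $\alpha\in R$.
\begin{enumerate}
\item[{\bf (A1)}] $c_\alpha$ has a pole at $0$. That is, $2\kappa_\alpha\notin\LL$, respectively $t_1,\ldots,t_4\notin p^\Z$.
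\item[{\bf (A2)}] $\tilde c_\alpha\bigl((\alpha^\vee,\gamma)\bigr)\neq0$.
\item[{\bf (A3)}] $\bar\gamma$ has trivial stabiliser in $W$ and $2\bar\gamma(\alpha^\vee)\neq0$. For $G_2$ also $3\bar\gamma(\alpha^\vee)\neq0$.
\end{enumerate}
If $-\bar\gamma\notin W\bar\gamma$ we set $S(\bar\gamma):=\textup{SL}(\C^W)$. Otherwise there is a unique $w_*\in W$ with $w_*\bar\gamma=-\bar\gamma$, and it has order two. We then write $w^*:=ww_*$ and define a nondegenerate bilinear form on $\C^W$ by
\begin{equation}\label{form}
\beta(e_w,e_{w'}):=\det(w)\,\delta_{w',w^*}.
\end{equation}
It is symmetric if $\det w_*=1$ and alternating if $\det w_*=-1$. In these two cases $S(\bar\gamma)$ denotes $\textup{SO}(\beta)$ and $\textup{Sp}(\beta)$ respectively.

\begin{thm}\label{thmA}
Assume {\bf (A1)}--{\bf (A3)}. Up to conjugation, the Galois group of the quantum affine KZ equations for $L(\gamma)$ satisfies
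\[
S(\bar\gamma)\subseteq G\subseteq\C^\times\cdot S(\bar\gamma).
\]
It contains the scalars if $4\kappa_\alpha\notin\LL$ for some root $\alpha$ (a long root in the Koornwinder case).
\end{thm}

If $-1\in W$ then $w_*=-1$, and $\det w_*$ is given by the parity of the rank. This explains the table in the introduction.

\subsection{Perk-Schultz models}
Now let $\h=\mathbb R^n$, $\Lambda=\Z^n$, $W=S_n$ and $q=p^{-\kappa}$. The algebra $H$ is generated by $T_1,\ldots,T_{n-1}$ and an element $\zeta$ of length zero and its inverse, and
\[
Y_k=T_{k-1}^{-1}\cdots T_1^{-1}\zeta T_{n-1}\cdots T_k .
\]
Let $\C^{m_0|m_1}$ have a homogeneous basis $\mathbf e_a$, with $\epsilon_a=1$ for even and $\epsilon_a=-1$ for odd $a$. Fix signs $\eta_{ab}=\eta_{ba}$ for $a\neq b$, and twist parameters $\phi_a\in\C$. In the spin representation on $(\C^{m_0|m_1})^{\otimes n}$ the element $T_i$ acts on the legs $i,i+1$ by
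\[
\mathbf e_a\otimes\mathbf e_a\mapsto\epsilon_aq^{\epsilon_a}\mathbf e_a\otimes\mathbf e_a,\qquad
\mathbf e_a\otimes\mathbf e_b\mapsto\eta_{ab}\,\mathbf e_b\otimes\mathbf e_a+\delta_{a<b}(q-q^{-1})\,\mathbf e_a\otimes\mathbf e_b\quad(a\neq b).
\]
The element $\zeta$ moves the last leg to the front, with a factor $p^{-\phi_a}$ if that leg is $\mathbf e_a$.

Let $L_{\mathbf r}$ be the weight space in which each $\mathbf e_a$ occurs $r_a$ times. The indices $a$ with $r_a>0$ are called \emph{letters}. We assume the following.
\begin{enumerate}
\item[{\bf (B1)}] $4\kappa\notin\LL$.
\item[{\bf (B2)}] $2(\phi_a-\phi_b-\phi_{a'}+\phi_{b'})\notin\LL+2\kappa\Z$ for all letters with $a\neq b$, $a'\neq b'$ and $(a,b)\neq(a',b')$.
\end{enumerate}

\begin{thm}\label{thmB}
Assume {\bf (B1)} and {\bf (B2)}. If there are at least three letters, or exactly two letters of the same parity, then the Galois group of the quantum KZ equations on $L_{\mathbf r}$ is $\textup{GL}(L_{\mathbf r})$.
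\end{thm}

\begin{rema}
The parity of a letter with $r_a=1$ can be changed without changing $L_{\mathbf r}$. So the only nontrivial case left out has one even and one odd letter, each occurring at least twice. This is the free fermion case. There the equations are, up to a scalar factor, an exterior power of a system of rank $n$.
\end{rema}

\subsection{Algebraic independence}
Let $\Phi(z)$ be the fundamental solution of \eqref{KZ} whose columns $\Phi_v$ are the asymptotically free solutions of Lemma \ref{series}. For $L(\gamma)$ the difference Cherednik-Matsuo map is a linear functional $\chi\neq0$ on $L(\gamma)$. The $\#W$ functions $\chi(\Phi_v)$ are the basic Harish-Chandra series of the Macdonald-Koornwinder operators \cite{S0}.

\begin{cor}\label{indep}
{\bf (a)} In Theorem \ref{thmA} the $\#W$ basic Harish-Chandra series are algebraically independent over $K$ if $S(\bar\gamma)$ is special linear or symplectic. In the orthogonal case their transcendence degree is at least $\#W-1$.

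{\bf (b)} In Theorem \ref{thmB} all entries of $\Phi$ are algebraically independent over $K$.
\end{cor}

\section{Connection matrices for principal series modules}\label{sec3}

From now on $L$ is $L(\gamma)$ or $L_{\mathbf r}$, under the respective hypotheses.

\subsection{Decomposition of the spin representation}
The following lemma is proved for $\mathfrak{gl}(2|1)$ in \cite[\S5]{GS}, and the argument extends.

\begin{lem}\label{decomp}
$L_{\mathbf r}$ is the principal series module induced from a character of the parabolic subalgebra of $H$ with blocks of sizes $r_a$, ordered by decreasing $a$. On the block of $a$ the $T_i$ act by $\epsilon_aq^{\epsilon_a}$, and the $l$-th Bernstein element of the block acts by $\pm p^{-\phi_a}q^{\epsilon_a(r_a+1-2l)}$, with a sign independent of $l$.
\end{lem}
\begin{proof}
Let $\mathbf e$ be the pure tensor in $L_{\mathbf r}$ with weakly decreasing indices. The Bernstein element moves the $l$-th copy of $\mathbf e_a$ once around the chain. It passes $r_a-l$ equal legs with $T$ and $l-1$ equal legs with $T^{-1}$. Every other leg contributes a sign, and $\zeta$ contributes $p^{-\phi_a}$. So $\mathbf e$ spans the stated character. For minimal coset representatives $w$ the vectors $T_w\mathbf e$ are, up to sign, all pure tensors in $L_{\mathbf r}$. Hence the map from the induced module is bijective.
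\end{proof}

\subsection{Asymptotically free solutions}
We attach to $L$ a finite connected graph with vertex set $\VV$, together with vectors $\lambda_v\in\h_\C$ for $v\in\VV$.

For $L(\gamma)$ take $\VV=W$ and $\lambda_v=-v\gamma$. For $L_{\mathbf r}$ take the words of length $n$ with $r_a$ letters $a$. The coordinate of $\lambda_v$ at the position of the $k$-th letter $a$ of $v$ is
\begin{equation}\label{lam}
d_a-2\epsilon_ak\kappa,\qquad\hbox{where } d_a\in-\phi_a+\epsilon_a(r_a+1)\kappa+\tfrac12\omega\Z
\end{equation}
is fixed by the sign in Lemma \ref{decomp}.

If $s_iv\neq v$ we call $v\to s_iv$ an \emph{$i$-edge}. Then $\lambda_{s_iv}=s_i\lambda_v$. The \emph{label} of the edge is $(\alpha_i^\vee,\lambda_v)+\LL\in E$. Reversing an edge changes the sign of its label. By {\bf (A3)} and {\bf (B2)}, no label $y$ satisfies $2y=0$.

The matrices $C_{\tau(\nu)}$ are regular at $\xi=0$. There they have the joint eigenvalues $p^{(\mu_v,\nu)}$, where $\mu_v:=\lambda_v-\rho$ and $\rho$ does not depend on $v$ \cite[\S3]{S1}, \cite[Appendix]{GS}. Let $\Lambda^*$ be the lattice dual to $\Lambda$ and put
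\[
\Gamma:=\h_\C/(Q+\omega\Lambda^*).
\]
By {\bf (A3)} and {\bf (B2)} the $\mu_v$ have distinct classes in $\Gamma$.

\begin{lem}\label{series}
The equations \eqref{KZ} have solutions $\Phi_v(z)=p^{(\mu_v,z)}F_v(\xi)$, $v\in\VV$, where $F_v$ is meromorphic on the affine space with coordinates $\xi_i$, holomorphic at $\xi=0$, and the $F_v(0)$ form a basis of $L$. They are unique up to constant factors, and locally they can be chosen holomorphic in the parameters.
\end{lem}
\begin{proof}
This is the standard construction, cf. \cite{vMS}. On $\C[[\xi]]\otimes L$, truncated at any order, the commuting operators $\nabla(\tau(\nu))$ have joint eigenvalues $p^{(\mu_v+\delta,\nu)}$ with $\delta\in\sum_i\Z_{\geq0}\alpha_i$. Those with $\delta=0$ have multiplicity one, which gives $F_v$ as a formal series. The equation for one strictly dominant $\nu$ contracts $\xi$ towards $0$. It gives convergence by majorants, locally uniformly in the parameters, and then the meromorphic continuation.
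\end{proof}

\subsection{The connection matrices}
Put $V:=\C^\VV$, regard $\Phi(z)$ as a map $V\to L$, and define $M_i$ by $\nabla(s_i)\Phi=\Phi M_i$.

\begin{prop}\label{conn}
The $\Phi_v$ can be normalised such that $M_i$ depends only on $x=(\alpha_i,z)$ and has the following form. If $s_iv\neq v$ and $y=(\alpha_i^\vee,\lambda_v)$ then
\[
M_i(x)e_v=A_i(x,y)e_v+B_i(x,y)e_{s_iv},\qquad B_i(x,y)=\frac{\tilde c_{\alpha_i}(-y)}{c_{\alpha_i}(-x)}.
\]
The function $A_i$ does not depend on $v$. In the reduced case, and for $L_{\mathbf r}$, it is
\[
A_i(x,y)=\frac{\theta(p^{2\kappa_i})\,\theta(p^{y-x})}{\theta(p^y)\,\theta(p^{2\kappa_i-x})}\,p^{(2\kappa_i-y)x},\qquad\kappa_i:=\kappa_{\alpha_i}.
\]
If the word $v$ has the letter $a$ at both positions $i,i+1$, then $M_i(x)e_v=\epsilon_a\frac{c_{\alpha_i}(x)}{c_{\alpha_i}(\epsilon_ax)}e_v$.
\end{prop}
\begin{proof}
For generic parameters this is the solution of the connection problem in \cite[\S3]{S1} and \cite[\S4 and Appendix]{GS}, combined with Lemma \ref{decomp}. The solution with index $\sigma$ there is our $\Phi_v$ with $\lambda_v=-w_0\sigma\gamma$, where $w_0$ is the longest element of $W$. Our expression for $B_i$ is the one given there, after cancellation of a common theta factor.

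To reach all parameters satisfying our hypotheses, choose the $\Phi_v$ holomorphic in the parameters. For generic parameters the stated formulas then hold, except that the off-diagonal entry of an edge $e$ carries a factor $r_e$ independent of $z$. The product of the $r_e$ along any closed path is $1$. Under our hypotheses $\tilde c_{\alpha_i}(-y)$ is finite and nonzero, so $r_e$ is holomorphic at the given parameters. It is nonzero there, because $r_er_{\bar e}=1$ for the reversed edge $\bar e$. Hence the $r_e$ can be removed by rescaling the $\Phi_v$.
\end{proof}

\begin{lem}\label{wall}
$M_i$ is holomorphic at $x=0$ and $M_i(0)=1$. Moreover $\partial_xB_i(0,y)\neq0$, and each block of size two has determinant $-c_{\alpha_i}(x)/c_{\alpha_i}(-x)$.
\end{lem}
\begin{proof}
The matrices $C_w^{\pm1}$ are singular only where some $p^{(\alpha,z)}$ lies in $p^{\pm2\kappa_\alpha+\Z}$, respectively in $t_r^{\pm1}p^\Z$. By {\bf (A1)} or {\bf (B1)} these hypersurfaces do not contain the wall $(\alpha_i,z)=0$. So \eqref{KZ} shows that $\Phi$ is holomorphic and invertible at a generic point of the wall. On the wall $s_iz=z$ and $C_{s_i}=1$, hence $M_i(0)=1$.

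The function $c_{\alpha_i}$ has a simple pole at $0$ and $\tilde c_{\alpha_i}(-y)\neq0$, so $B_i$ has a simple zero at $x=0$. Finally, $\nabla(s_i)^2=1$ gives $M_i(-x)=M_i(x)^{-1}$. Comparing off-diagonal entries, the determinant of a block is $-B_i(x,y)/B_i(-x,y)$.
\end{proof}

\section{A density theorem}\label{sec4}

We adapt the arguments of Etingof \cite{E} and Sauloy \cite{Sa} to several variables. As in \cite{Sa}, the modulus of each exponent is separated from its argument. Put
\[
\Xi(z):=\textup{diag}\bigl(p^{\ii(\Im\mu_v,z)}\bigr),\qquad X(z):=\Phi(z)\Xi(z)^{-1}=F(\xi)\,\textup{diag}\bigl(p^{(\Re\mu_v,z)}\bigr),
\]
\[
\Pi_i:=X^{-1}\,\nabla(s_i)X=\Xi(z)M_i(x)\Xi(s_iz)^{-1}.
\]
Since $z-s_iz=x\alpha_i^\vee$, the matrix $\Pi_i$ depends only on $x$. It arises from $M_i(x)$ by the substitution
\begin{equation}\label{twist}
A_i(x,y)\mapsto p^{\ii\,x\Im y}A_i(x,y),
\end{equation}
and likewise in the blocks of size one, followed by multiplication with the scalar $p^{-\ii\,x\Im(\rho,\alpha_i^\vee)}$. In particular $\Pi_i(0)=1$.

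The exponents $\mu_v$ grade $V$ by $\Gamma$. Let $\DD\subset\textup{GL}(V)$ be the image of $\textup{Hom}(\Gamma,\C^\times)$, acting diagonally. A \emph{tensor construction} $\mathcal T$ is a finite direct sum of tensor products of a space and its dual. Matrices act on it in the natural way. A subspace of $\mathcal T(V)$ is $\DD$-stable if and only if it is $\Gamma$-graded. Let $\mathcal M$ be the field of meromorphic functions of $\xi$ on the affine space.

\subsection{Invariant subbundles}

\begin{lem}\label{sub}
The $\mathcal M$-subspaces $\NN\subseteq\mathcal M\otimes\mathcal T(L)$ that are stable under all $\nabla(\tau(\nu))$ correspond bijectively to the $\DD$-stable subspaces $U\subseteq\mathcal T(V)$. The fibre of $\NN$ at a generic point $z$ is $X(z)U$.
\end{lem}
\begin{proof}
The exponents of $\mathcal T(L)$ are integral combinations of the $\mu_v$, and $\Re$ is additive. So we may assume $\mathcal T(L)=L$, provided that we allow exponents with equal classes in $\Gamma$.

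We have $\nabla(\tau(\nu))(Fg)=F\,\textup{diag}(p^{(\mu_v,\nu)})\,g(z-\nu)$. Let $g=e_v+\sum_{v'}g_{v'}e_{v'}$ be a member of the reduced echelon basis of $F^{-1}\NN$. Uniqueness of this basis gives
\[
g_{v'}(z-\nu)=p^{(\mu_v-\mu_{v'},\nu)}g_{v'}(z),\qquad\nu\in\Lambda .
\]
Expand $g_{v'}$ as an iterated Laurent series in the $\xi_i$. Distinct monomials transform by distinct characters of $\Lambda$. So either $g_{v'}=0$, or $g_{v'}$ is a constant multiple of $p^{(\delta,z)}$ with $\delta\in Q$ and $\mu_{v'}-\mu_v\in\delta+\omega\Lambda^*$. In the second case $\delta=\Re(\mu_{v'}-\mu_v)$. Hence $Fg=p^{-(\Re\mu_v,z)}X(z)u$ for a constant homogeneous vector $u$.

Conversely, let $u$ be homogeneous, with $e_v$ in its support. Then $p^{-(\Re\mu_v,z)}X(z)u$ lies in $\mathcal M\otimes L$ and is an eigenvector of all $\nabla(\tau(\nu))$.
\end{proof}

Call $U$ \emph{rational} if the corresponding $\NN$ is defined over $K$. The assignment $\NN\mapsto U$ extends to a fibre functor on the tensor category generated by $K\otimes L$. Its objects are subquotients of tensor constructions, and its morphisms are determined by their graphs. By Chevalley's theorem, $G$ is therefore the subgroup of $\textup{GL}(V)$ that stabilises all rational subspaces of all tensor constructions.

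\begin{thm}\label{density}
$G$ is the Zariski closure of the group generated by $\DD$ and by the finite invertible values $\Pi_i(x)$, for all $i$ and $x$.
\end{thm}
\begin{proof}
Let $U$ be rational, with subbundle $\NN$. It is $\DD$-stable. The subbundle $\nabla(s_i)\NN$ is again rational and invariant, so its fibres are $X(z)U'$ for a constant subspace $U'$. These fibres also equal $X(z)\Pi_i(x)U$. Thus $\Pi_i(x)U=U'$ for all $x$, and $x=0$ gives $U'=U$. So $G$ contains the stated generators.

Conversely, let $U$ be stable under the generators. Then $\NN_z:=X(z)U$ is meromorphic in $\xi$, and $\NN_z=C_w(z)\NN_{w^{-1}z}$ for all $w\in W$. The affine space with coordinates $\xi_i$ is one chart of the smooth projective toric variety of the fan of Weyl chambers, and its $W$-translates cover that variety. As the $C_w$ are rational, the ratios of the Pl\"ucker coordinates of $\NN$ are meromorphic on the whole variety. Hence they are rational, and so is $U$. The closed group in the statement is the stabiliser of a line in some tensor construction. This line is rational, so $G$ stabilises it.
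\end{proof}

\subsection{Algebraic relations}

\begin{lem}\label{rel}
Let $f(z,\cdot)$ be a polynomial on $\textup{Hom}(V,L)$ with coefficients in $K$, and suppose that $f(z,\Phi(z))=0$. Then $f(z,X(z)g\,\Xi(z))=0$ for all $g\in G$.
\end{lem}
\begin{proof}
The relations of degree at most $d$ form an invariant $K$-subspace of a tensor construction. By Lemma \ref{sub} its fibre at $z$ consists of the polynomials $h(X(z)^{-1}\,\cdot)$ with $h\in U$, where $U$ is stable under left translation by $G$. Every $h\in U$ vanishes at $X(z)^{-1}\Phi(z)=\Xi(z)$, and therefore at $g\,\Xi(z)$.
\end{proof}

\section{The Lie algebra of the Galois group}\label{sec5}

\subsection{Classes of edges}
For an edge $e:v\to s_iv$ let $\mathsf u_e$ be the matrix unit that maps $e_v$ to $e_{s_iv}$. We call a Lie algebra $\g\subseteq\mathfrak{gl}(V)$ \emph{adapted} if the following holds. For each $i$ and each label $y$ it contains a sum $\sum_e k_e\mathsf u_e$ over all $i$-edges with label $y$, with all $k_e\neq0$.

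\begin{lem}\label{adapted}
The Lie algebra of $G$ is adapted.
\end{lem}
\begin{proof}
By Theorem \ref{density} it contains $\Pi_i'(0)$. By Lemma \ref{wall} the off-diagonal part of this matrix is a combination of the $\mathsf u_e$ for the $i$-edges $e$, with all coefficients nonzero. The Lie algebra is stable under conjugation by $\DD$, hence $\Gamma$-graded. An $i$-edge with label $y$ has degree $-y\alpha_i$. The map $y\mapsto y\alpha_i$ from $E$ to $\Gamma$ is injective, because $\alpha_i$ is primitive in $Q$ and in $\Lambda^*$. Now take homogeneous components.
\end{proof}

Let $\g$ be adapted and let $\mathfrak d$ be the space of diagonal matrices in $\g$. Two $i$-edges are \emph{equivalent} if they have the same label and their matrix units have the same $\mathfrak d$-weight. Reversing all edges of a class $C$ gives a class $\bar C\neq C$.

Let $\mathcal F$ be the abelian group generated by the classes, with the relations $C+\bar C=0$. It is free. Write $\cl{v}_i\in\mathcal F$ for the class of $v\to s_iv$, and put $\cl{v}_i=0$ if $s_iv=v$. Then $\cl{s_iv}_i=-\cl{v}_i$.

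\begin{lem}\label{key}
{\bf (a)} For every class $C$, $\g$ contains a sum $\mathsf u_C=\sum_{e\in C}k_e\mathsf u_e$ with all $k_e\neq0$.

{\bf (b)} Let $\sigma=\pm1$ and $\cl{v}_i=\sigma\cl{v'}_i$. Then for all $j$,
\[
\cl{s_iv}_j-\sigma\cl{s_iv'}_j=\cl{v}_j-\sigma\cl{v'}_j .
\]
\end{lem}
\begin{proof}
For {\bf (a)}, decompose the given sums into $\mathfrak d$-weight components.

For {\bf (b)}, let $C$ be a class of $j$-edges. Its edges have no vertices in common. So $[\mathsf u_{\bar C},\mathsf u_C]\in\mathfrak d$ has the entries $k_ek_{\bar e}$ and $-k_ek_{\bar e}$ at the initial and the final vertex of $e\in C$, and zero elsewhere. This element acts on $\mathsf u_e$ with weight $-2k_ek_{\bar e}$, so $k_ek_{\bar e}$ is constant on $C$. Consequently the function $h$ on $\VV$ that gives the coefficient of $C$ in $\cl{\cdot}_j$ belongs to $\mathfrak d$.

If $\cl{v}_i=\sigma\cl{v'}_i\neq0$, equality of $\mathfrak d$-weights gives $h(s_iv)-h(v)=\sigma\bigl(h(s_iv')-h(v')\bigr)$. If both classes vanish, then $s_i$ fixes $v$ and $v'$ and there is nothing to prove.
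\end{proof}

\subsection{Principal series modules}
In the next proposition $E$ may be replaced by any abelian group. It concerns the graph with $\VV=W$, in which $v\to s_iv$ has label $-(v\bar\gamma)(\alpha_i^\vee)$.

\begin{prop}\label{Wprop}
Assume {\bf (A3)} and let $\g$ be adapted. If $-\bar\gamma\in W\bar\gamma$, assume also that $\g$ lies in the Lie algebra of $\C^\times\cdot S(\bar\gamma)$. Then $\g$ contains the Lie algebra of $S(\bar\gamma)$.
\end{prop}
\begin{proof}
\emph{Step 1.} We show that $\cl{v}_i=\cl{v'}_i$ implies $v'=v$ or $v'=s_iv^*$. The second case can occur only if $w_*$ exists. In rank one the labels already give $v'=v$, so we assume that the rank is at least two. We use the following fact about the free group $\mathcal F$.
\begin{equation}\label{two}
\hbox{If } C_1-C_2=C_3-C_4\neq0\hbox{ for classes }C_1,\ldots,C_4,\hbox{ then }C_3=C_1\hbox{ or }C_3=-C_2 .
\end{equation}

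Let $j$ be a neighbour of $i$ in the Dynkin diagram. The labels of $\cl{v}_j$ and $\cl{s_iv}_j$ differ by $m$ times a label, where $m\in\{1,2,3\}$ and $m=3$ only for $G_2$. So these classes are distinct by {\bf (A3)}. Lemma \ref{key}{\bf (b)} gives
\[
\cl{v}_j-\cl{s_iv}_j=\cl{v'}_j-\cl{s_iv'}_j .
\]
By \eqref{two}, either $\cl{v}_j=\cl{v'}_j$ or $\cl{v}_j=-\cl{s_iv'}_j$. Put $(\sigma,v'')=(1,v')$ in the first case and $(\sigma,v'')=(-1,s_iv')$ in the second. In both cases
\[
\Delta_k:=\cl{v}_k-\sigma\cl{v''}_k
\]
vanishes for $k=i$ and $k=j$.

Let $J$ be the connected component of $\{k:\Delta_k=0\}$ that contains $i$ and $j$. By Lemma \ref{key}{\bf (b)}, no $\Delta_l$ changes when $(v,v'')$ is replaced by $(wv,wv'')$ with $w$ in the parabolic subgroup $W_J$.

Suppose that $J$ is not the whole diagram. Choose a path $l,k,k'$ with $l\notin J$ and $k,k'\in J$. Then $\Delta_l\neq0$, so by \eqref{two} the class $\cl{wv}_l$ takes at most two values for $w\in W_J$. For $w=1,s_k,s_ks_{k'}$ its labels are the values of $-v\bar\gamma$ on
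\[
\alpha_l^\vee,\qquad\alpha_l^\vee+m\alpha_k^\vee,\qquad\alpha_l^\vee+m\,s_{k'}\alpha_k^\vee=\alpha_l^\vee+m\alpha_k^\vee+mm'\alpha_{k'}^\vee .
\]
Here $m,m'\geq1$, and $mm'\leq2$ since the rank is at least three. Any two of these vectors differ by a coroot or by twice a coroot. By {\bf (A3)} the three labels are distinct, a contradiction.

So all $\Delta_k$ vanish. Comparing labels gives $v\bar\gamma=\sigma v''\bar\gamma$. By {\bf (A3)}, $v''=v$ if $\sigma=1$ and $v''=v^*$ if $\sigma=-1$.

\emph{Step 2.} If $-\bar\gamma\notin W\bar\gamma$, every class is a single edge. Then $\g$ contains all $\mathsf u_e$. These generate $\mathfrak{sl}(V)$, because the graph is connected.

Otherwise the class of $v\to s_iv$ contains at most one further edge, namely $s_iv^*\to v^*$. The two matrix units have the same weight for the diagonal torus of $S(\bar\gamma)$. So $\mathsf u_C$ is a root vector of $S(\bar\gamma)$.

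Lift a spanning tree of the quotient of the graph by $v\mapsto v^*$. This gives a connected subgraph $\VV_0$ with exactly one vertex from each pair $\{v,v^*\}$. The root vectors of its edges generate $\mathfrak{sl}(\C^{\VV_0})$, inside the Levi subalgebra that preserves the isotropic subspaces $\C^{\VV_0}$ and $\C^{\VV_0^*}$. By connectivity some edge joins $\VV_0$ to $\VV_0^*$. This edge and its reverse give nonzero elements of the two opposite nilradicals. Each nilradical is an irreducible $\mathfrak{sl}(\C^{\VV_0})$-module, being an exterior or a symmetric square. So $\g$ contains both, and they generate the Lie algebra of $S(\bar\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $w_*$ exists. We first show that the generators in Theorem \ref{density} preserve \eqref{form} up to scalars.

The block of $\Pi_i(x)$ in the basis $(e_v,e_{s_iv})$ is a function of $y=(\alpha_i^\vee,\lambda_v)$. We claim that the block in the basis $(e_{s_iv^*},e_{v^*})$ is the same matrix. If $-1\in W$ this is clear, since $\lambda_{v^*}=-\lambda_v$.

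If $-1\notin W$, then $R$ is simply laced and we are in the reduced case. The two values of $y$ now agree only modulo $\LL$. Put $\rho':=\kappa\sum_{\alpha>0}\alpha^\vee$ and conjugate by $\textup{diag}\bigl(p^{-\ii(\Im\lambda_v,\rho')}\bigr)$. This fixes $\DD$. By \eqref{twist}, up to the common scalar, the entries of the block become
\[
\frac{\theta(p^{2\kappa})\,\theta(p^{y-x})}{\theta(p^y)\,\theta(p^{2\kappa-x})}\,p^{(2\kappa-\Re y)x},\qquad
\frac{\theta(p^{2\kappa-y})}{\theta(p^{-y})}\,\frac{p^{-2\kappa\Re y}}{c_{\alpha_i}(-x)},
\]
and the same expressions with $-y$ in place of $y$. They are $\LL$-periodic in $y$, because $\theta(pu)=-u^{-1}\theta(u)$. This proves the claim.

The form $\beta$ pairs the two bases by the matrix $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $\Pi_i(x)$ multiplies this pairing by the determinant of the block. By Lemma \ref{wall} and \eqref{twist} this determinant is the same for all blocks. Thus the $\Pi_i(x)$ form a connected family of similitudes of $\beta$ through the identity, and they lie in $\C^\times\cdot S(\bar\gamma)$.

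Next, $\gamma+w_*\gamma\in P+\omega P$, and $W$ acts trivially on $P/Q$. So the class of $\mu_v+\mu_{v^*}$ in $\Gamma$ does not depend on $v$. Hence $\DD$ lies in the diagonal maximal torus of $\C^\times\cdot S(\bar\gamma)$. Theorem \ref{density} now gives $G\subseteq\C^\times\cdot S(\bar\gamma)$. If $w_*$ does not exist, this inclusion is trivial.

The inclusion $S(\bar\gamma)\subseteq G$ follows from Lemma \ref{adapted} and Proposition \ref{Wprop}.

Finally, $\det\Pi_i(x)$ is an exponential function times a positive power of $c_{\alpha_i}(x)/c_{\alpha_i}(-x)$. If $4\kappa_i\notin\LL$, it vanishes at $x=-2\kappa_i$ and so is not constant. Then $\dim G>\dim S(\bar\gamma)$, and $G$ contains the scalars.
\end{proof}

\subsection{The spin representation}
By \eqref{lam}, an edge that exchanges the $k$-th letter $a$ with the $l$-th letter $b$ standing immediately to its right has the label
\begin{equation}\label{label}
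d_a-d_b-2\kappa(\epsilon_ak-\epsilon_bl).
\end{equation}
By {\bf (B2)} the label determines the ordered pair $(a,b)$. So every class has a well defined pair of letters.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\g$ be the Lie algebra of $G$. We show that every class is a single edge. Then $\g\supseteq\mathfrak{sl}(V)$ by Lemma \ref{key}{\bf (a)}. The scalars lie in $G$ by {\bf (B1)} and the last paragraph of the previous proof.

Call $(v,v',i)$ \emph{bad} if $v\neq v'$ and $\cl{v}_i=\cl{v'}_i\neq0$. Put $\Delta_j:=\cl{v}_j-\cl{v'}_j$. The \emph{window} of the triple is the maximal interval of positions $[g,h]\ni i,i+1$ such that $\Delta_j=0$ for $g\leq j<h$.

The two words agree on the window. Indeed, they agree at $i$ and $i+1$. Moreover $\Delta_j=0$ means that they have the same pair of distinct letters at $j,j+1$, or that each has two equal letters there. So the window is not the whole word, and it contains at least two different letters. By Lemma \ref{key}{\bf (b)}, no $\Delta_j$ changes if we permute the window in the same way in both words.

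\emph{Step 1.} Suppose that $h<n$. Let $b$ and $a$ be the letters of $v$ and $v'$ at position $h+1$. We may bring any letter $c$ of the window to position $h$, and $\Delta_h\neq0$ does not depend on this choice. Its first term is zero or has the letters $\{c,b\}$. Its second term is zero or has the letters $\{c,a\}$.

If $a=b$, then $\Delta_h$ determines $c$, which is impossible because $c$ takes two values. So $a\neq b$. If some $c$ is not in $\{a,b\}$, then $\Delta_h$ involves two different pairs of letters, and these again determine $c$. So the letters of the window are exactly $a$ and $b$.

Arrange the window of $v$ so that it ends in $ba$, and call the result $v_1$. Arrange the window of $v'$ so that it ends in $ab$, exchange positions $h$ and $h+1$, and call the result $v_1'$. At the positions $h-1,h,h+1$ these words read
\[
v_1:\ b\,a\,b,\qquad\qquad v_1':\ a\,a\,b .
\]
The two choices $c=a$ and $c=b$ give $\cl{v_1}_h=\Delta_h=\cl{v_1'}_h$. The words $v_1$ and $v_1'$ have different multisets of letters on $[g,h+1]$. So $(v_1,v_1',h)$ is bad.

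Let $y$ be the common label of the $(h-1)$-edges of the two words when their windows end in $ab$. By \eqref{label}, the labels of $\cl{v_1}_h$ and $\cl{v_1'}_h$ are $y+2\kappa\epsilon_b$ and $y-2\kappa\epsilon_a$. They are equal, so {\bf (B1)} gives $\epsilon_a=-\epsilon_b$.

The mirror image of this argument applies if $g>1$.

\emph{Step 2.} By Step 1, the window of a bad triple contains exactly two letters, and these have opposite parity. This settles the case of two letters of the same parity.

Suppose that there are at least three letters. Choose a bad triple for which the distance from the window to the nearest third letter of $v$ is minimal. Say that this letter lies to the right of the window. Then $(v_1,v_1',h)$ is bad and involves the same two letters. The word $v_1$ agrees with $v$ outside $[g,h]$, and the new window contains $h+1$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
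In {\bf (b)} we have $G=\textup{GL}(V)$, so Lemma \ref{rel} forces every relation to be zero.

In {\bf (a)}, a relation between the entries of the row vector $\chi\Phi$ holds at all points $\chi X(z)g\,\Xi(z)$ with $g\in G$. The orbit of the nonzero row vector $\chi X(z)$ is dense under the special linear and the symplectic group. It has codimension one under the special orthogonal group.
\end{proof}

\section{Appendix}

Proposition \ref{Wprop} also applies to the differential case. Let $H$ be as in the reduced case of Subsection \ref{eqs}. Let $L_\psi$ be the module induced from the character $Y^\nu\mapsto\psi(\nu)$, where $\psi\in\textup{Hom}(\Lambda,\C^\times)$. Write $\bar\psi$ for the restriction of $\psi$ to $Q^\vee$, and define $S(\bar\psi)$ as in Section \ref{sec2}, with $\C^\times$ in place of $E$.

\begin{thm}\label{thmC}
Suppose that $\bar\psi$ has trivial stabiliser in $W$. Suppose also, for all $\alpha\in R$, that $q_\alpha^2\neq1$ and that $\psi(\alpha^\vee)$ is neither a root of unity nor equal to $q_\alpha^{\pm2}$. Let $G_\psi$ be the Zariski closure of the group generated by the $T_i$ and the $Y^\nu$ on $L_\psi$. Then the derived group of the identity component of $G_\psi$ is conjugate to $S(\bar\psi)$.
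\end{thm}
\begin{proof}
The normalised intertwiners give a basis $e_v$, $v\in W$, of $L_\psi$ with $Y^\nu e_v=(v\psi)(\nu)e_v$ and
\[
T_ie_v=A(u)e_v+\bigl(q_i^{-1}+A(u)\bigr)e_{s_iv},\qquad A(u):=\frac{q_i-q_i^{-1}}{1-u^{-1}},\quad u:=(v\psi)(\alpha_i^\vee),
\]
cf. \cite[Thm.~3.1]{Ra}. Each block has determinant $-1$ and four nonzero entries, and it depends only on the label $u$.

Conjugation by $Y^\nu$ multiplies $\mathsf u_e$ by $u^{-(\alpha_i,\nu)}$. This character of $\Lambda$ has infinite order, and it determines $u$. So the Lie algebra $\g$ of $G_\psi$ contains a diagonal matrix $h$ whose entries at the two ends of every edge are different. All off-diagonal block entries of $T_ihT_i^{-1}\in\g$ are then nonzero. Taking eigencomponents for the $Y^\nu$ shows that $\g$ is adapted.

If $w_*$ exists, then $T_i$ multiplies the form \eqref{form} by $-1$, as in the proof of Theorem \ref{thmA}. The character $\psi\cdot w_*\psi$ is trivial on $Q^\vee$, hence $W$-invariant. So the $Y^\nu$ are similitudes of \eqref{form} as well. Proposition \ref{Wprop}, applied to $\bar\psi^{-1}$, completes the proof.
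\end{proof}

Consider the Heckman-Opdam system of a reduced irreducible root system, with multiplicities $k_\alpha$ and spectral parameter $\lambda$. It has regular singularities, so its differential Galois group is the Zariski closure of its monodromy group. After rescaling the generators, the monodromy representation of the affine braid group factors through the affine Hecke algebra with $q_\alpha^2=e^{2\pi\ii k_\alpha}$. Its weights are the $W$-conjugates of $\psi=e^{2\pi\ii(\lambda,\cdot)}$, see \cite{HO} and \cite[Part I, \S4]{HS}.

Under the hypotheses of Theorem \ref{thmC} the restriction of $L_\psi$ to this algebra is irreducible, and hence it is the monodromy representation. Passing to a subgroup of finite index does not change the identity component of the Zariski closure. This gives the following.

\begin{cor}
Suppose that $k_\alpha\notin\Z$ and $(\lambda,\alpha^\vee)\notin\mathbb Q\cup(\pm k_\alpha+\Z)$ for all $\alpha\in R$, and that $w\lambda-\lambda\notin P$ for all $w\neq1$. Let $G'$ be the derived group of the identity component of the differential Galois group of the Heckman-Opdam system. If $\lambda+w\lambda\notin P$ for all $w\in W$, then $G'=\textup{SL}_{\#W}$. If $\lambda+w_*\lambda\in P$, then $G'=\textup{SO}_{\#W}$ when $\det w_*=1$, and $G'=\textup{Sp}_{\#W}$ when $\det w_*=-1$.
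\end{cor}

\end{document}
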